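\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
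\newcommand{\ta}{\mathtt a}
\newcommand{\tm}{\mathtt m}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfR}{\mathsf R}
\newcommand{\im}{\mathrm i}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\nz}[1]{\left\|#1\right\|_{\Z}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spn}{span}

\title{Melnikov conditions of higher order and nonlinear stability\\ for the forced NLS and for KAM tori in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haus, Langella, Maspero and Procesi proved that solutions of size $r$ of an NLS on $\T^2$, forced by a small quasi-periodic traveling wave, stay of size $r$ for a time $r^{-2}$. They proposed this equation as a model for the KAM tori of the cubic NLS. We extend their theorem to every dimension and to general small quasi-periodic potentials. In dimension two we also reach the time $r^{-N}$ in the energy norm, for potentials of size $O(1/N)$. We then treat the original problem. Most of the elliptic KAM tori of Procesi and Procesi for the cubic NLS on $\T^n$ are orbitally stable for a time $\delta^{-2}$ in $\ell^1\cap h^p$, for every $p\ge0$, and no larger exponent works for all $p>0$. The Melnikov conditions that we need are deduced from reducibility, without any asymptotic expansion of the frequencies.
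\end{abstract}

\section{Introduction and main results}

In dimension $n\ge2$ the cubic nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\im\partial_tu=-\Delta u+|u|^2u,\qquad x\in\T^n=(\R/2\pi\Z)^n,
\end{equation}
has many quasi-periodic solutions \cite{GXY,PP}, and also solutions that move their energy to high modes \cite{CKSTT}. To see how these two behaviours fit together, one asks how long an orbit starting at distance $\delta$ from an invariant torus remains near it.

The answer depends on the resonances among the frequencies of the linearized equation. For plane waves these are explicit; see \cite{FGL} for stability and \cite{Hani} for instability. For finite gap tori, which depend on one space variable, stability on $\T^2$ for a time $\delta^{-2}$ was proved in \cite{MP}, and instability in \cite{GHHMP}. For truly multidimensional tori, long time stability is known when a convolution potential supplies external parameters \cite{HSY}. For such tori of \eqref{NLS} we know of no result beyond the linear stability proved in \cite{PP}. The obstacle is the Melnikov condition of order three, which has to hold uniformly in the space indices although only finitely many parameters are available.

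Haus, Langella, Maspero and Procesi \cite{HLMP} isolated this difficulty in a forced NLS on $\T^2$ whose potential is an analytic, gauge invariant traveling wave. They carried a precise expansion of the frequencies through a KAM scheme. From it they derived Melnikov conditions of any order \cite[Theorem 1.8]{HLMP} and stability of the origin for a time $r^{-2}$ \cite[Theorem 1.4]{HLMP}. The case of the KAM tori themselves was left open.

\paragraph{The results.}
We begin with the forced equation
\begin{equation}\label{forced}
\im\partial_tu=-\Delta u+\tm u+V(\omega t,x)u+f(\omega t,x,u),\qquad x\in\T^n,
\end{equation}
where $n,d\ge1$, $\omega\in[-1,1]^d$ and $\tm\in\R$. For $p\ge0$ let $\fH^p$ be the algebra with norm $\|u\|_p=\|\hat u\|_{\ell^1}+\|u\|_{H^p}$. It coincides with $H^p$ when $p>n/2$. We work in a space $X$, which is either $H^s$ with $s>n/2$, or $\fH^p$ with $p\ge0$. Fix $\ta>0$, and for $F=\sum_{\ell\in\Z^d}F_\ell(x)e^{\im\ell\cdot\f}$ put
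\[
\|F\|=\sum_\ell e^{\ta|\ell|}\big(\|F_\ell\|_X+\|F_\ell\|_{C^1}\big).
\]
Our standing assumptions are the following.
\begin{itemize}
\item[(H$V$)] $V$ is real and $\|V\|<\infty$. Only when $X=\fH^p$, we also assume that $V$ is a traveling wave, that is, a function of $\f+\bK x$ for some integer $d\times n$ matrix $\bK$.
\item[(H$f$)] $f=\sum_{k+l\ge2}f_{kl}(\f,x)u^k\bar u^l$, with $\sum\|f_{kl}\|r_0^{k+l}<\infty$ for some $r_0>0$.
\end{itemize}
We call \eqref{forced} \emph{gauge covariant} if, for some $g\in\Z^d$ and all $t$,
\[
V(\f+tg,x)=V(\f,x),\qquad f(\f+tg,x,e^{\im t}u)=e^{\im t}f(\f,x,u).
\]

\begin{theorem}\label{thm:forced}
There are $\epsilon_*,C>0$, depending only on $n,d,\ta,X$, with the following property. If $0<\g\le1$ and $\epsilon:=\g^{-1}\|V\|\le\epsilon_*$, there is a compact set $\cC\subset[-1,1]^d$ with $\meas([-1,1]^d\setminus\cC)\le C\g$ such that, for each $\omega\in\cC$, the statements below hold for almost every $\tm\in\R$. If \eqref{forced} is gauge covariant, they also hold for $\tm=0$.
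\begin{itemize}
\item[(i)] There are $r_*,T_*>0$ such that
\[
\|u(0)\|_X\le r\le r_*\quad\Longrightarrow\quad\|u(t)\|_X\le2r\quad\text{for }|t|\le T_*r^{-2}.
\]
\item[(ii)] Let $n\le2$ and $X=H^2$, and let $f=\partial_{\bar u}P$, where $P$ is a real polynomial in $(u,\bar u)$ vanishing to third order at $0$. For every integer $N\ge1$ with $N\epsilon\le\epsilon_*$ there is $r_*>0$ such that
\[
\|u(0)\|_{H^1}\le r\le r_*\quad\Longrightarrow\quad\|u(t)\|_{H^1}\le2r\quad\text{for }|t|\le r^{-N}.
\]
\end{itemize}
\end{theorem}

Up to time reversal, \cite[Theorem 1.4]{HLMP} is the case of (i) in which $n=2$, $X=\fH^p$, $\tm=0$, $g=(1,\dots,1)$, and $f$ is Hamiltonian and of traveling wave type. Either a generic $\tm$ or a symmetry is needed, since $\im\dot u=\bar u^2$ has solutions of size $r$ that blow up in time $1/r$. Statement (ii) is special to the energy norm: for $V=0$, $f=|u|^2u$ and $n\ge2$, the $H^s$ norms with $0<s\ne1$ can double in a time $O(r^{-2})$ \cite{CKSTT,Hani}.

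We turn to \eqref{NLS}. Procesi and Procesi \cite{PP} constructed elliptic invariant tori $\cT_\xi$ with actions close to $\e\xi$. The parameter $\xi$ runs over a Cantor set $\cO_\e$ that fills a ball $\fK\subset\R^d_+$ as $\e\to0$. The properties of these tori that we use are listed in Theorem \ref{thm:PP}. We write $\dist_p$ for the distance in $\fH^p$.

\begin{theorem}\label{thm:tori}
Let $n\ge2$. There are sets $\cO'_\e\subset\cO_\e$, with $\meas(\fK\setminus\cO'_\e)\to0$ as $\e\to0$, such that the following holds for every $\xi\in\cO'_\e$.
\begin{itemize}
\item[(i)] For every $p\ge0$ there are $C,\delta_*,T_*>0$ such that the solutions of \eqref{NLS} satisfy
\[
\dist_p(u(0),\cT_\xi)\le\delta\le\delta_*\quad\Longrightarrow\quad\dist_p(u(t),\cT_\xi)\le C\delta\quad\text{for }|t|\le T_*\delta^{-2}.
\]
\item[(ii)] For every $0<p<1$ and $K>1$ there is $T^*$ such that, for all small $\delta$, some solution satisfies $\dist_p(u(0),\cT_\xi)\le\delta$ and $\dist_p(u(t),\cT_\xi)\ge K\delta$ at a time $0<t\le T^*\delta^{-2/(1-p)}$.
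\end{itemize}
\end{theorem}

Thus, for each of these tori, $2$ is the largest exponent for which (i) holds for all $p>0$. We do not determine the optimal time for one fixed $p$.

Theorem \ref{thm:forced} rests on the following linear result, in which $\nz{x}=\dist(x,\Z)$.

\begin{theorem}\label{thm:red}
Let $V$ be as in Theorem \ref{thm:forced}. The set $\cC$ can be chosen so that for $\omega\in\cC$ there are unitary operators $\Psi(\f)$ and a self-adjoint operator $Q$, commuting with $\Delta$, such that $u=\Psi(\omega t)v$ transforms $\im\dot u=(-\Delta+V)u$ into $\im\dot v=(-\Delta+Q)v$. In the operator norms of $L^2$ and of $X$,
\[
\sum_\ell e^{\ta|\ell|/2}\|(\Psi-1)_\ell\|\le C\epsilon,\qquad\|Q\|\le C\|V\|.
\]
If $X=\fH^p$ then $Q$ is diagonal, and if $V$ is invariant under $\f\mapsto\f+tg$ then so is $\Psi$.

Moreover, let $\tau_N=B_*^N$, with $B_*$ a suitable constant depending only on $n,d$. For all $N\ge1$, all eigenvalues $\mu_1,\dots,\mu_N$ of $Q$ and all signs,
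\begin{equation}\label{mel1}
\nz{\omega\cdot\ell\pm\mu_1\pm\dots\pm\mu_N}\ge\g(1+|\ell|)^{-\tau_N}\qquad\text{if }|\ell|\ge\max(1,CN\epsilon).
\end{equation}
For almost every $\tm$ there are $c_N>0$ such that
\begin{equation}\label{mel2}
\nz{\omega\cdot\ell+k\tm\pm\mu_1\pm\dots\pm\mu_N}\ge c_N(1+|\ell|)^{-\tau_N}\qquad\text{for all }\ell\in\Z^d,\ k\in\Z,\ 0<|k|\le N.
\end{equation}
\end{theorem}

For analytic potentials the reducibility itself is due to Eliasson and Kuksin \cite{EK}; the point of the theorem is \eqref{mel1}--\eqref{mel2}. As in \cite[Lemma 5.1]{HLMP}, the smallness needed to cover all $\ell\ne0$ depends on $N$. The proof in \cite{HLMP} gives $\tau_N$ of order $(CN)^{2N}$. The exponential growth obtained here is optimal, see Remark \ref{rem:tau}.

\paragraph{The method.}
The T\"oplitz-type properties of \cite{EK,PX,PP,HLMP} express that a high mode sees only a lower dimensional part of the potential, a fact also familiar in spectral theory \cite{BLM}. In those papers such a property is propagated along the KAM iteration. We recover it afterwards. Once an operator is reduced, even approximately, Green's identity shows that each frequency is close to a frequency of a lower dimensional problem, with an error that is a negative power of an arithmetic height. This is why we can use the theorem of \cite{PP} without entering its proof. We then show that, for such frequencies, Melnikov conditions with a loss in the heights imply Melnikov conditions without loss. This second step sharpens the induction of \cite[Lemma 5.1]{HLMP}.

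\section{Functional setting}

Integrals over tori are normalized, $|\cdot|$ is the Euclidean norm, and $\jap x=(1+|x|^2)^{1/2}$. We identify functions with their Fourier coefficients. Given $\bK$, we put $\pi(\ell)=\bK^T\ell$. We write $\vec1=(1,\dots,1)$.

\subsection{Stratified families of frequencies}

\begin{definition}\label{def:strat}
Let $\cO\subset[-1,1]^d$ be compact, $\alpha\ge1$, $\kappa>0$ and $L,\rho\ge0$. Let $\cF$ be an indexed family of real functions on $\cO$, in which each member $F$ has a \emph{level} in $\{0,\dots,n\}$ and an integer \emph{height} $R(F)\ge1$. We call $\cF$ \emph{$(\alpha,L,\kappa,\rho)$-stratified} if:
\begin{itemize}
\item[(a)] every member is $L$-Lipschitz;
\item[(b)] at most $(2R)^\alpha$ members have height $\le R$, and those of level $0$ have height $1$;
\item[(c)] for each $F$ of positive level and each $\omega\in\cO$ there is $G\in\cF$ of lower level with
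\[
|F(\omega)-G(\omega)|\le\kappa R(F)^{-1/\alpha}+\rho .
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:strat}
Let $\cF$ be as above, $B=(1+\alpha+\alpha^2)^n$, $N\ge1$ and $0<\beta\le1$. Consider the property
\begin{equation}\label{noloss}
\nz{x+\textstyle\sum_{i=1}^N\sigma_iF_i(\omega)}\ge\kappa\Big(\frac\beta{2nN}\Big)^{B^N}-nN\rho\qquad\text{for all }F_i\in\cF,\ \sigma_i=\pm1 .
\end{equation}
There is $C=C(\alpha,d)$ such that:
\begin{itemize}
\item[(i)] if $\ell\in\Z^d$ and $|\ell|\ge\max(1,2NL)$, then \eqref{noloss} holds with $x=\omega\cdot\ell$ for all $\omega\in\cO$ outside a relatively open set of measure at most $C^N\kappa\beta$;
\item[(ii)] for each $\omega\in\cO$, \eqref{noloss} holds for all $x\in\R/\Z$ outside a set of measure at most $C^N\kappa\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
We impose the conditions
\begin{equation}\label{loss}
\nz{x+\textstyle\sum_i\sigma_iF_i(\omega)}\ge\kappa\beta\prod_iR(F_i)^{-\alpha-1}\qquad\text{for all }F_i,\ \sigma_i.
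\end{equation}
In case (i), the difference quotients of $\omega\cdot\ell+\sum\sigma_iF_i$ in the direction of $\ell$ lie in $[|\ell|/2,3|\ell|/2]$. So in both cases each inequality fails on a set of measure at most $C$ times its right side. By (b) we have $\sum_FR(F)^{-\alpha-1}\le2\cdot4^\alpha$, which gives the measure bounds.

It remains to show that \eqref{loss} implies \eqref{noloss}. Starting from each $F_i$, apply (c) repeatedly until level $0$ is reached. This gives $N$ chains. List all their members of positive level, with repetitions, in order of increasing height $R_1\le\dots\le R_h$. Here $h\le nN$. Put
\[
Y_0=2nN/\beta,\qquad Y_k=Y_0(R_1\cdots R_k)^{\alpha+1},
\]
and let $k\ge0$ be the first index such that $k=h$ or $R_{k+1}\ge Y_k^\alpha$. For $i<k$ we have $Y_{i+1}\le Y_i^{1+\alpha+\alpha^2}$, so $Y_k\le Y_0^{B^N}$.

Let $G_i$ be the first member of the $i$-th chain that has level $0$ or is among the first $k$ of the list. The members preceding it have height at least $Y_k^\alpha$, so
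\[
\sum_i|F_i(\omega)-G_i(\omega)|\le nN(\kappa/Y_k+\rho).
\]
On the other hand $\prod R(G_i)\le R_1\cdots R_k$, so \eqref{loss} gives $\nz{x+\sum\sigma_iG_i(\omega)}\ge2nN\kappa/Y_k$. Subtracting, we obtain \eqref{noloss}.
\end{proof}

\subsection{Operators on affine sublattices}

A \emph{flat} is a nonempty intersection $A$ of $\Z^n$ with an affine subspace of $\R^n$. We put $E_A=\spn_\R(A-A)$. Let $\ell^2(A)$ and $X(A)$ be the spaces of sequences supported in $A$. On them, $D$ is the multiplier $|j|^2$ and $\Pi_k$ is the projection onto the modes with $|j|^2=k$.

We consider families $P=(P_A)$, indexed by all flats, of operators $P_A=\sum_\ell P_{A,\ell}(\omega)e^{\im\ell\cdot\f}$ on $\ell^2(A)$, defined for $\omega$ in a compact set $\cO\subset[-1,1]^d$. Their norm is
\[
|P|_a=\sum_\ell e^{a|\ell|}\sup_A\Big(\sup_\cO\|P_{A,\ell}\|+\g\Lip_\cO P_{A,\ell}\Big),
\]
computed with the larger of the operator norms on $\ell^2(A)$ and on $X(A)$.

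\begin{definition}
A family is \emph{admissible} if, for every flat $A$ and every $w\in\Z^n$ orthogonal to $E_A$, the shift $\ell^2(A)\to\ell^2(A+w)$ intertwines $P_A$ and $P_{A+w}$. When $X=\fH^p$ we also require that $P_{A,\ell}$ send the mode $j$ to a multiple of the mode $j+\pi(\ell)$. A \emph{normal form} is an admissible self-adjoint family $Q$ that is independent of $\f$ and commutes with $D$.
\end{definition}

Admissible families of finite norm form a Banach algebra. The shifts above change $D$ by an integer constant, so conjugation by $e^{\im tD}$ preserves admissibility. The compressions $V_A$ of the multiplication by $V$ form an admissible family, and $|V|_\ta\le C\|V\|$.

If $Q$ is a normal form, then $e^{\im t(D+Q_A)}$ is an isometry of $X(A)$. For $X=H^s$ this holds because $Q$ commutes with $D$, and for $X=\fH^p$ because $Q$ is diagonal.

\subsection{The KAM tori}

The Hamiltonian of \eqref{NLS} is $H=\int(|\nabla u|^2+\frac12|u|^4)$. Fix tangential sites $S=\{\bk_1,\dots,\bk_d\}\subset\Z^n$, and let $\bK$ have these vectors as rows. We use coordinates $\f\in\T^d$, $y\in\R^d$, $z=(z_j)_{j\notin S}$, in which Hamilton's equations read $\dot\f=\partial_yH$, $\dot y=-\partial_\f H$, $\im\dot z_j=\partial_{\bar z_j}H$.

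A chart is \emph{equivariant} if the symmetry $u\mapsto e^{\im t}u(\cdot+\zeta)$ acts in it by $\f\mapsto\f-t\vec1-\bK\zeta$, $y\mapsto y$, $z_j\mapsto e^{\im(t+j\cdot\zeta)}z_j$. Write $z^+=z$ and $z^-=\bar z$. In an equivariant chart, $H$ contains only monomials $e^{-\im\ell\cdot\f}y^\beta z_{j_1}^{\sigma_1}\cdots z_{j_N}^{\sigma_N}$ with
\begin{equation}\label{selection}
\ell\cdot\vec1+\sum_i\sigma_i=0,\qquad\pi(\ell)+\sum_i\sigma_ij_i=0 .
\end{equation}
A Hamiltonian is \emph{regular} on a sequence space if its vector field is analytic near $y=z=0$, with values in the same space. Let $\cW$ be the $\ell^2$ space with weights $\varrho_j=e^{a_0|j|}\jap j^{p_0}$, where $a_0>0$ and $p_0>n/2$.

\begin{theorem}[Procesi--Procesi \cite{PP}]\label{thm:PP}
For generic $S$ there is a nonempty open cone in $\R^d_+$, the elliptic region, with the following property. For a closed ball $\fK$ in this cone and small $\e>0$ there are compact sets $\cO_\e\subset\fK$, with $\meas(\fK\setminus\cO_\e)\to0$ as $\e\to0$, such that:
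\begin{itemize}
\item[(T1)] For $\xi\in\cO_\e$ there is an analytic, symplectic, equivariant chart $u=\Phi_\xi(\f,y,z)$ of $\cW$ in which, up to a constant,
\begin{equation}\label{PPform}
H=H_2+R,\qquad H_2=\omega\cdot y+\sum_{j\notin S}\Omega_j|z_j|^2,\qquad R=O(|y|^2+|y|\|z\|+\|z\|^3),
\end{equation}
with $R$ regular on $\cW$ and $\omega,\Omega_j$ real. For fixed $\e$, the complex domains and the bounds are uniform in $\xi$, and $\Phi_\xi$ is continuous in $\xi$ for the supremum norm.
\item[(T2)] One has $\omega_i=|\bk_i|^2+\mathtt c-\e\tilde\xi_i$ and $\Omega_j=|j|^2+\mathtt c+\e\tilde\theta_j$, where $\mathtt c=\mathtt c(\xi)=O(\e)$. As $\e\to0$, the differences $\tilde\xi-\xi$ and $\tilde\theta_j-\theta_j$ tend to $0$ in the Lipschitz norm on $\cO_\e$, uniformly in $j$. The $\theta_j$ belong to a finite list of analytic functions on $\fK$. Each is an eigenvalue of a matrix whose off-diagonal entries are $0$ or $\pm2\sqrt{\xi_a\xi_b}$, and whose diagonal entries have the form $l\cdot\xi$ with $l\in\Z^d$ and $l\cdot\vec1$ even.
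\item[(T3)] Let $N\le2$ and $\ell\ne0$. If \eqref{selection} holds and $\sum\ell_i|\bk_i|^2+\sum\sigma_i|j_i|^2=0$, then $-\ell\cdot\xi+\sum\sigma_i\theta_{j_i}(\xi)$ does not vanish identically.
\end{itemize}
\end{theorem}

This collects Theorems 1, 2 and 7 and Proposition 11.21 of \cite{PP}, in the numbering of the arXiv version. The matrices in (T2) come from the blocks of the quadratic form called $\tilde{\mathcal Q}$ there. Apart from rescalings and time reversal, we have made two changes of convention. We keep the multiple of the squared mass that is omitted in their normal form, which produces the common shift $\mathtt c$. We also undo their phase shift $z_j=e^{-\im L(j)\cdot\f}z'_j$, where $L(j)$ is bounded and $L(j)\cdot\vec1$ is even, so that $z_j$ has mass $1$ and momentum $j$. Nothing beyond (T1)--(T3) is used below.

The torus $\cT_\xi$ is the image of $q(\f)=\Phi_\xi(\f,0,0)$. By equivariance, at $y=z=0$,
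\[
q=\sfq(\bK x-\f),\qquad\partial_{z_j}\Phi_\xi=e^{\im j\cdot x}\,\sff_j(\bK x-\f),\qquad\partial_{\bar z_j}\Phi_\xi=e^{-\im j\cdot x}\,\sfg_j(\bK x-\f),
\]
where $\sfq,\sff_j,\sfg_j$ are analytic functions on $\T^d$. The harmonics of $|\sfq|^2$ and of $\sff_j$ satisfy $\ell\cdot\vec1=0$. Constants attached to these tori may depend on $\e$, unless we say otherwise. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:chart}
(i) Uniformly in $j$ and $\xi$ one has $|\hat\sff_j(\ell)|+|\hat\sfg_j(\ell)|\le Ce^{-c|\ell|}$. Moreover $\|\sff_j\|_{L^2}^2-\|\sfg_j\|_{L^2}^2=1$, and the maps $\xi\mapsto\sff_j$ form a precompact subset of $C(\cO_\e;L^2(\T^d))$.

(ii) For every $p\ge0$, a neighbourhood of $\cT_\xi$ in $\fH^p$ has an analytic, symplectic, equivariant chart that agrees with $\Phi_\xi$ to first order on the torus. In this chart $H$ has the form \eqref{PPform} with $R$ regular on $\fH^p$, and $|y|+\|z\|_p$ is comparable to $\dist_p(u,\cT_\xi)$.
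\end{lemma}

\section{The homological equation}

We solve all homological equations by averaging along the linear flow, as is done for Sylvester's equation in \cite{BDM}. This makes the size of the blocks of $Q$ irrelevant. Fix a real function $h$ such that
\[
\jap th\in L^1(\R),\qquad\int h(t)e^{\im t\lambda}dt=\frac1{\im\lambda}\quad\text{for }|\lambda|\ge1 .
\]
It exists because $1/(\im\lambda)$, cut off smoothly and evenly near $0$, belongs to $H^2(\R)$.

\begin{lemma}\label{lem:hom}
Let $Y$ be one of the sequence spaces $H^s$ or $\fH^p$, on a subset of $\Z^n$. Let $\sfH$ be self-adjoint and commute with $D$, and suppose that $U(t)=e^{-\im t\sfH}$ is isometric on $Y$. Let $B:Y^k\to Y$ be bounded, and linear or antilinear in each argument. For $\nu\in\R$ put
\[
\cU_tB=e^{\im t\nu}U(-t)B(U(t)\cdot,\dots,U(t)\cdot).
\]
In a joint eigenbasis of $\sfH$ and $D$, $\cU_t$ multiplies each coefficient of $B$ by a factor $e^{\im t\lambda}$. Suppose that $|\lambda|\ge\eta>0$ for every nonzero coefficient. Then $F=\int h(\eta t)\,\cU_tB\,dt$ satisfies
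\[
\|F\|\le C\eta^{-1}\|B\|,\qquad\cU_tF=F+\int_0^t\cU_{t'}B\,dt' .
\]
\end{lemma}

\begin{proof}
The integrals converge in the strong sense, and $\|\cU_tB\|=\|B\|$ gives the bound. The coefficients of $F$ are those of $B$ divided by $\im\lambda$. So the identity holds on finitely supported sequences, which are dense.
\end{proof}

\begin{proposition}\label{prop:hom}
Let $K\ge2$ and $\tau\ge1$, and let $Q$ be a normal form with $|Q|_0\le\g/4$. Suppose that on $\cO$, for all $0<|\ell|\le K$ and all eigenvalues $\mu,\mu'$ of any $Q_A$,
\begin{equation}\label{second}
\nz{\omega\cdot\ell+\mu-\mu'}\ge\g K^{-\tau}.
\end{equation}
Let $P$ be admissible and self-adjoint, and let $P^{\le K}$ be its part with $|\ell|\le K$. Then there are a normal form $Z$ and an admissible skew-adjoint family $S$ such that
\[
[D+Q,S]-\im\omega\cdot\partial_\f S=Z-P^{\le K},\qquad|Z|_0\le|P|_0,\qquad|S|_a\le C\g^{-1}K^{2\tau+1}|P|_a .
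\]
\end{proposition}

\begin{proof}
Put $Z_A=\frac1{2\pi}\int_0^{2\pi}e^{\im tD}P_{A,0}e^{-\im tD}dt$, $\eta=\g K^{-\tau}$ and
\[
S(\f)=-\im\int h(\eta t)\,e^{\im t(D+Q)}(P^{\le K}-Z)(\f+\omega t)\,e^{-\im t(D+Q)}dt .
\]
Lemma \ref{lem:hom} applies to each harmonic. For $\ell\ne0$ we use \eqref{second}, and for $\ell=0$ the frequencies have modulus at least $1/2$. The dependence of the three exponentials on $\omega$ adds at most $C|t|K\|P_{A,\ell}\|$ to the Lipschitz constant of the integrand. Hence $|S|_a\le C(\eta^{-1}+\g K\eta^{-2})|P|_a$.
\end{proof}

\section{The KAM reduction scheme}

We reduce all the operators $D+V_A$ at the same time. An approximate reduction is an identity
\begin{equation}\label{conj}
(D+V_A)\Psi_A-\im\omega\cdot\partial_\f\Psi_A=\Psi_A(D+Q_A+P_A)\qquad\text{for all flats }A,
\end{equation}
where $\Psi$ is admissible and unitary, $Q$ is a normal form, and $P$ is admissible and self-adjoint. The main observation is that such an identity forces the spectrum of $Q$ to be stratified.

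\begin{proposition}\label{prop:strat}
There is $\alpha=\alpha(n)$ such that the following holds for small $\epsilon$. Suppose that \eqref{conj} holds on $\cO$, that $|Q|_0,|P|_0\le2|V|_\ta$, and that $\Psi_A-1$ and $\omega\cdot\partial_\f\Psi_A$ have norm at most $1/10$ on $\ell^2(A)$. Then the eigenvalues of all the $Q_A$ form an $(\alpha,C\epsilon,\g,4|P|_0)$-stratified family.
\end{proposition}

\begin{proof}
\emph{The family.} A \emph{cell} is a pair $(A,k)$ such that $A$ contains a point $j$ with $|j|^2=k$. Its level is $\dim E_A$. Its height is the least integer $R\ge1$ such that $E_A$ is spanned by integer vectors of length at most $R$ and $|\pr_{E_A}j|\le R$. Here $\pr$ denotes orthogonal projection, and $|\pr_{E_A}j|$ does not depend on the choice of $j$.

We identify $(A,k)$ with $(A+w,|j+w|^2)$ for every integer vector $w\perp E_A$. By admissibility, identified cells carry the same Hermitian block $Q_A\Pi_k$. Let $\cF$ consist of the ordered eigenvalues of these blocks, with one block for each class. They are $C\epsilon$-Lipschitz by Weyl's inequality.

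A class of height at most $R$ is determined by a basis $m_1,m_2,\dots$ of $E_A$ with $|m_i|\le R$, together with the integers $j\cdot m_i\in[-R^2,R^2]$. Its block has size at most $(4R+1)^n$. This proves (a) and (b) of Definition \ref{def:strat}.

\emph{Comparison with smaller flats.} Fix $\omega$, a cell $(A,k)$ of positive level and height $R$, and $M\ge1$. Let
\[
\Sigma=\{j\in A:\ ||j|^2-k|\le M\}.
\]
Join two points of $\Sigma$ if their distance is at most $M$. Let $\Sigma_i$ be the connected components, and let $A_i\subset A$ be the smallest flat containing $\Sigma_i$. We drop the index $A$, and use a prime for direct sums over $i$ of the operators on $\ell^2(A_i)$. Define
\[
J:\ell^2(A)\to\bigoplus_i\ell^2(A_i),\qquad Ju=(\mathbf 1_{\Sigma_i}u)_i,
\]
and
\[
F=\Psi\Pi_k,\qquad F'=\Psi'\Pi'_k,\qquad T=\int_{\T^d}F'^*JF\,d\f .
\]
We have $\|J\|\le1$ and $D'J=JD$, and $J$ is isometric on the range of $\Pi_k$. Since $\Psi$ and $\Psi'$ are close to the identity, $\|Te\|\ge\frac12\|e\|$ on that range. Using \eqref{conj} for $\Psi$ and $\Psi'$ and integrating by parts in $\f$, we get
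\begin{equation}\label{green}
\Big\|TQ-Q'T-\int_{\T^d}F'^*(JV-V'J)F\,d\f\Big\|\le2|P|_0 .
\end{equation}

By \eqref{conj}, $\|(D-k)F\|\le\|[D,\Psi]\|\le1$. Hence $\|(1-\mathbf 1_\Sigma)F\|\le1/M$, and the same holds for $F'$. By Jackson's theorem, $V$ is uniformly within $C\|V\|/M$ of a function $V^M$ whose space frequencies have length at most $M$. The matrix element of $JV^M-(V^M)'J$ between $j\in\Sigma$ and $j'\in\Sigma\cap A_i$, in the $i$-th summand, is
\[
\widehat{V^M}(\f,j'-j)\big(\mathbf 1_{\Sigma_i}(j')-\mathbf 1_{\Sigma_i}(j)\big)=0 .
\]
So the integral in \eqref{green} has norm at most $C\|V\|/M$. Applying \eqref{green} to an eigenvector, we see that every eigenvalue of the cell $(A,k)$ is within $C\|V\|/M+4|P|_0$ of an eigenvalue of some cell $(A_i,k)$.

\emph{Choice of $M$.} If $A_i=A$ for some $i$, Lemma \ref{lem:cluster} gives $R\le(2M)^{C_1}$ with $C_1=C_1(n)$. Here we use that $|j|^2-|\pr_{E_A}j|^2$ is constant on $A$. So if $R\ge3^{C_1}$ we take $M=\frac13R^{1/C_1}$, and then all the $A_i$ have lower dimension than $A$. If $R<3^{C_1}$ we compare with the member of level $0$, which is within $2|Q|_0\le C\|V\|$. Since $C\|V\|\le\g$ for small $\epsilon$, property (c) follows for any $\alpha\ge C_1$.
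\end{proof}

\begin{proposition}[Iteration]\label{prop:iter}
If $\epsilon$ is small, there is a compact set $\cO_\infty$ with $\meas([-1,1]^d\setminus\cO_\infty)\le C\g$ on which \eqref{conj} holds with $P=0$, $|Q|_0\le2|V|_\ta$ and $|\Psi-1|_{\ta/2}\le C\epsilon$.
\end{proposition}

\begin{proof}
Take $\alpha$ from Proposition \ref{prop:strat} and $B$ from Lemma \ref{lem:strat}. Set
\[
\tau=(d+2)B^2+1,\qquad\vartheta=4^{-2\tau-2},\qquad K_\nu=4^\nu K_0,\qquad a_\nu=\tfrac\ta2(1+2^{-\nu}),
\]
where $K_0\ge4n$ satisfies $e^{-\ta K_0/4}\le\vartheta/2$. We start from $\cO_0=[-1,1]^d$, $\Psi_0=1$, $Q_0=0$, $P_0=V$. We construct approximate reductions $(\Psi_\nu,Q_\nu,P_\nu)$ on decreasing compact sets $\cO_\nu$, with $\Psi_{\nu+1}=\Psi_\nu e^{S_\nu}$ and
\begin{equation}\label{ind}
|P_\nu|_{a_\nu}\le\vartheta^\nu|V|_\ta,\qquad|Q_{\nu+1}-Q_\nu|_0\le\vartheta^\nu|V|_\ta,\qquad|S_\nu|_{a_\nu}\le CK_0^{2\tau+1}4^{-\nu}\epsilon .
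\end{equation}

Suppose that step $\nu$ has been reached. For $\epsilon$ small, independently of $\nu$, Proposition \ref{prop:strat} applies. Use Lemma \ref{lem:strat}(i) with $N=2$ and $\beta=K_\nu^{-d-1}$, for all $0<|\ell|\le K_\nu$. This removes a set of measure at most $C\g/K_\nu$. On the remaining set $\cO_{\nu+1}$,
\[
\nz{\omega\cdot\ell+\mu-\mu'}\ge\g K_\nu^{1-\tau}-8n|P_\nu|_0\ge\g K_\nu^{-\tau}.
\]
Proposition \ref{prop:hom} now gives $S=S_\nu$ and $Z$, with the bounds required in \eqref{ind}. Put $Y=Z-P_\nu^{\le K_\nu}$. Conjugation by $e^S$ yields \eqref{conj} with $Q_{\nu+1}=Q_\nu+Z$ and
\[
P_{\nu+1}=(P_\nu-P_\nu^{\le K_\nu})+(e^{-S}P_\nu e^S-P_\nu)+\int_0^1(e^{-tS}Ye^{tS}-Y)\,dt .
\]
Therefore $|P_{\nu+1}|_{a_{\nu+1}}\le(e^{-\ta K_0/4}+C|S|_{a_\nu})|P_\nu|_{a_\nu}\le\vartheta|P_\nu|_{a_\nu}$, which closes the induction. On $\cO_\infty=\bigcap\cO_\nu$ the families $\Psi_\nu$ and $Q_\nu$ converge. By \eqref{conj} so does $[D,\Psi_\nu]$, and we can pass to the limit.
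\end{proof}

\section{Measure estimates}

\subsection{The forced equation}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Take $A=\Z^n$ in Proposition \ref{prop:iter}. The scheme creates only harmonics in the group generated by those of $V$, which gives the invariance of $\Psi$. By Proposition \ref{prop:strat}, the eigenvalues of $Q$ belong to an $(\alpha,C\epsilon,\g,0)$-stratified family on $\cO_\infty$.

Apply Lemma \ref{lem:strat}(i) with $\beta=C_0^{-N}|\ell|^{-d-1}$, for all $N$ and all allowed $\ell$. If $C_0=C_0(n,d)$ is large, the total measure removed is at most $C\g$. Let $\cC$ be what remains. On $\cC$ the left side of \eqref{mel1} is at least
\[
\g\big(2nNC_0^N|\ell|^{d+1}\big)^{-B^N}\ge\g(1+|\ell|)^{-B_*^N}
\]
for a suitable $B_*(n,d)\ge(d+1)B$.

For $k\ne0$ the map $\tm\mapsto\omega\cdot\ell+k\tm$ preserves the measure of $\R/\Z$. So \eqref{mel2} follows from Lemma \ref{lem:strat}(ii) with $\beta=\beta_0(1+|\ell|)^{-d-1}$, by summing over $\ell$ and $k$ and letting $\beta_0\to0$.
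\end{proof}

\begin{remark}\label{rem:tau}
One cannot have $\tau_N<(3/2)^N$ in \eqref{mel1}. Take $V=v_0\cos x_1$ with $v_0\ne0$ small. Then $\Psi$ does not depend on $\f$. By the classical asymptotics for the Mathieu operator, $Q$ has eigenvalues $v_0^2/(8k^2)+O(k^{-4})$ for all large integers $k$. So every small $x\ne0$ is within $C|x|^{3/2}$ of one of them, up to sign. Repeating this $N$ times, the infimum of the left side of \eqref{mel1} is at most $(C^2\nz{\omega\cdot\ell})^{(3/2)^N}$. By Dirichlet's theorem, $\nz{\omega\cdot\ell}\le1/|\ell|$ for infinitely many $\ell$.
\end{remark}

\subsection{The KAM tori}

Put $\mu_j=\Omega_j-|j|^2$ and $W=2|\sfq|^2$. On $L^2(\T^d)$, let $\partial_j$ be the Fourier multiplier $2j\cdot\pi(\ell)$ and let $\cD$ be the multiplier $|\pi(\ell)|^2-\omega\cdot\ell$. The operator $\cK_j=\partial_j+\cD+W$ is symmetric.

\begin{lemma}\label{lem:modes}
Uniformly in $j\notin S$, $\ell\in\Z^d$ and $\xi\in\cO_\e$,
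\[
|\hat\sfg_j(\ell)|+\big|\big((\cK_j-\mu_j)\sff_j\big)^\wedge(\ell)\big|\le\frac{Ce^{-c|\ell|}}{\jap j^2},\qquad|\hat\sff_j(\ell)|\le\frac{Ce^{-c|\ell|}}{\jap{j\cdot\pi(\ell)}} .
\]
\end{lemma}

\begin{proof}
The differential of $\Phi_\xi$ maps solutions of the linearization of \eqref{PPform} to solutions of
\[
\im w_t=-\Delta w+2|q|^2w+q^2\bar w .
\]
Take a solution with $y=0$ and a single normal component $z_j$, and compare the coefficients of $z_j$ and of $\bar z_j$. This gives
\begin{align*}
(\Omega_j+\omega\cdot\ell-|j+\pi(\ell)|^2)\,\hat\sff_j(\ell)&=(W\sff_j+\sfq^2\bar\sfg_j)^\wedge(\ell)+O(\varrho_j^{-1}e^{-c|\ell|}),\\
(-\Omega_j+\omega\cdot\ell-|j-\pi(\ell)|^2)\,\hat\sfg_j(\ell)&=(W\sfg_j+\sfq^2\bar\sff_j)^\wedge(\ell)+O(\varrho_j^{-1}e^{-c|\ell|}).
\end{align*}
The error terms come from the angular velocity $\partial_y\partial_{z_j}R\,z_j+\text{c.c.}$, and they have this size because $R$ is regular on $\cW$.

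By Lemma \ref{lem:chart}(i), both right sides are $O(e^{-c|\ell|})$. Since $\mu_j$ is bounded, the second line gives the bound on $\hat\sfg_j$, after decreasing $c$. The first line then gives the other two bounds.
\end{proof}

\begin{proposition}\label{prop:third}
There are sets $\cO'_\e\subset\cO_\e$ with $\meas(\fK\setminus\cO'_\e)\to0$ and the following property. For each $\xi\in\cO'_\e$ there are $c,\tau>0$ such that
\begin{equation}\label{third}
\Big|\omega\cdot\ell+\sum_{i=1}^N\sigma_i\Omega_{j_i}\Big|\ge c|\ell|^{-\tau}
\end{equation}
whenever $0\le N\le3$, $\ell\ne0$ and \eqref{selection} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: a metric on the indices.} On $\R\cup\{\infty\}$ consider the chordal distance
\[
\chi(x,x')=\frac{|x-x'|}{\jap x\jap{x'}},\qquad\chi(x,\infty)=\frac1{\jap x}.
\]
Given $j\in\Z^n$ and a subspace $E$ spanned by integer vectors, define $\sfp:\Z^n\to\Z\cup\{\infty\}$ by $\sfp(m)=j\cdot m$ if $m\in E$, and $\sfp(m)=\infty$ otherwise. Let $\mathcal Z$ be the set of all these functions, with the metric
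\[
\sfd(\sfp,\sfp')=\sum_{m\in\Z^n}\jap m^{-n-1}\chi(\sfp(m),\sfp'(m)).
\]
It contains $\Z^n$, which corresponds to $E=\R^n$.

The level of $\sfp$ is $\dim E$. Its height is the least integer $R\ge1$ such that $E$ is spanned by integer vectors $m$ with $|m|,|\sfp(m)|\le R$. The number of points of height at most $R$ is polynomial in $R$. If $\sfp$ has positive level, replace $E$ by the span of the $m$ with $|m|,|\sfp(m)|\le R-1$. This gives a point $\sfp'$ of lower level. For $|m|\le R-1$, either $\sfp'(m)=\sfp(m)$, or $\sfp'(m)=\infty$ and $|\sfp(m)|\ge R$. Hence
\begin{equation}\label{lower}
\sfd(\sfp,\sfp')\le C/R .
\end{equation}

\emph{Step 2: the frequencies are piecewise Lipschitz for $\sfd$.} By Lemma \ref{lem:chart}(i) we can split $\Z^n\setminus S$ into finitely many classes, such that within a class $\|\sff_j-\sff_{j'}\|_{L^2}\le1/2$ for all $\xi$. Since $\|\sff_j\|_{L^2}\ge1$, this gives $|\jap{\sff_j,\sff_{j'}}|\ge1/2$. For $j\ne j'$ in one class, Lemma \ref{lem:modes} yields
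\begin{align*}
\tfrac12|\mu_j-\mu_{j'}|&\le|\jap{(\partial_j-\partial_{j'})\sff_j,\sff_{j'}}|+C\jap j^{-2}+C\jap{j'}^{-2}\\
&\le C\sum_\ell e^{-c|\ell|}\chi\big(j\cdot\pi(\ell),j'\cdot\pi(\ell)\big)+C\jap j^{-2}+C\jap{j'}^{-2}.
\end{align*}
If the $i$-th coordinates of $j$ and $j'$ differ, their chordal distance is at least $\frac12\jap j^{-2}$, and also at least $\frac12\jap{j'}^{-2}$. So the last two terms are $O(\sfd(j,j'))$, and for some constant $\kappa_0$,
\[
\e|\tilde\theta_j-\tilde\theta_{j'}|=|\mu_j-\mu_{j'}|\le\kappa_0\,\sfd(j,j').
\]

\emph{Step 3: large $\ell$.} Take $\eta=-\e\tilde\xi$ as the parameter. By (T2) this change is bi-Lipschitz, and the functions $\e\tilde\theta_j$ are $L$-Lipschitz in $\eta$ with $L$ \emph{independent of $\e$}. For each class $\mathcal J$ and each $\sfp\in\mathcal Z$ put
\[
F_{\mathcal J,\sfp}=\inf_{j\in\mathcal J}\big(\e\tilde\theta_j+\kappa_0\sfd(j,\sfp)\big).
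\]
This function is $L$-Lipschitz in $\eta$ and $\kappa_0$-Lipschitz in $\sfp$, and it equals $\e\tilde\theta_j$ when $\sfp=j\in\mathcal J$. We give it the level and height of $\sfp$. By \eqref{lower} these functions form an $(\alpha,L,C\kappa_0,0)$-stratified family, for some $\alpha$.

By \eqref{selection} the shift $\mathtt c$ cancels in \eqref{third}, so the divisor is an integer plus $\eta\cdot\ell+\sum\sigma_i\e\tilde\theta_{j_i}$. Apply Lemma \ref{lem:strat}(i) with $\beta=\beta_0|\ell|^{-d-1}$ and let $\beta_0\to0$. For almost every $\xi\in\cO_\e$ we obtain \eqref{third} for all $\ell\ne0$ with $|\ell|\ge6L$. The case $N=0$ is contained in the case $N=2$.

\emph{Step 4: $0<|\ell|<6L$.} If the integer is nonzero, the divisor has modulus at least $1/2$ for small $\e$. Otherwise it equals $\e(\psi(\xi)+o(1))$, where $\psi=-\ell\cdot\xi+\sum\sigma_i\theta_{j_i}$ belongs to a finite list of analytic functions that does not depend on $\e$. It suffices to show that none of them vanishes identically, since then the set where some $|\psi|$ is $o(1)$ has measure $o(1)$.

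For $N\le2$ this is (T3). For $N=3$, let $M_1,M_2,M_3$ be the matrices of (T2) corresponding to $j_1,j_2,j_3$. Then $\psi$ is an eigenvalue of
\[
M=-\ell\cdot\xi+\sigma_1M_1\otimes1\otimes1+\sigma_2\,1\otimes M_2\otimes1+\sigma_3\,1\otimes1\otimes M_3 ,
\]
and $\det M$ is a polynomial in $\sqrt{\xi_1},\dots,\sqrt{\xi_d}$. At $\xi=\vec1$ all entries of the $M_i$ are even integers, while $\ell\cdot\vec1$ is odd by \eqref{selection}. So $\det M$ is odd there, and it cannot vanish on an open set. This reduction modulo $2$ is in the spirit of the algebraic non-degeneracy arguments of \cite{PP,MP}.
\end{proof}

\section{Nonlinear stability results}\label{sec:stab}

For the forced equation we put $u=\Psi(\omega t)v$, $\sfH=-\Delta+\tm+Q$ and $U(t)=e^{-\im t\sfH}$. We take $\epsilon_*$ so small that $\|Q\|\le0.1$ and $\|\Psi^{\pm1}\|\le1.1$ on $X$.

\paragraph{Proof of Theorem \ref{thm:forced}(i).}
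The equation becomes
\[
\dot v=-\im\sfH v+\sum_\ell e^{\im\ell\cdot\omega t}B_\ell(v)+O(\|v\|_X^3),
\]
where $B_\ell$ is quadratic in $(v,\bar v)$ and $\|B_\ell\|\le Ce^{-\ta|\ell|/2}$. Modulo integers, the frequencies of $B_\ell$ are
\[
\omega\cdot\ell+k\tm\pm\mu_1\pm\mu_2\pm\mu_3,\qquad k\in\{-1,1,3\}.
\]
For almost every $\tm$ they are bounded below by \eqref{mel2}. In the gauge covariant case, the symmetry with $t=\pi$ shows that $B_\ell=0$ unless $\ell\cdot g$ is odd. So for $\tm=0$ we can use \eqref{mel1}.

Lemma \ref{lem:hom}, with $\nu=\omega\cdot\ell$, gives quadratic maps $F_\ell$ with $\sum\|F_\ell\|<\infty$. Put $F^t=\sum_\ell\cU_tF_\ell$ and $w=U(-t)v$. Then $w$ is $C^1$ in $X$ and $\dot w=O(\|w\|_X^2)$. The quadratic terms cancel in
\[
\frac d{dt}\big(w-F^t(w)\big)=O(\|w\|_X^3).
\]
Hence, as long as $\|w\|_X\le1.5r$, we have $\|w(t)\|_X\le1.1r+Cr^2+Cr^3|t|$. A continuity argument concludes the proof. \qed

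\paragraph{Proof of Theorem \ref{thm:forced}(ii).}
The Strichartz estimates of \cite{BGT} bound $e^{\im t\Delta}u$ in $L^q_{\rm loc}L^\infty_x$ by $\|u\|_{H^1}$, for $n\le2$ and every $q<\infty$. By the usual contraction argument, \eqref{forced} is locally well posed in $H^1$, with persistence of $H^2$ regularity. It therefore suffices to consider $H^2$ solutions. As in \cite{BG}, we use that $H^1$ fails to be an algebra only by a logarithm.

By interpolation, $\Psi^{\pm1}$ satisfy on $H^1$ the same bounds as on $L^2$ and $H^2$. Let $\cY$ be the variable conjugate to $\f$. The equation for $v$ has the conserved Hamiltonian
\[
\mathcal H=\mathcal H_2+\cP,\qquad\mathcal H_2=\omega\cdot\cY+\jap{\sfH v,v},\qquad\cP(\f,v)=\int P(\f,x,\Psi(\f)v)\,dx .
\]
Put $I=-\omega\cdot\cY+(1-\tm)\|v\|_{L^2}^2$, so that $\mathcal H_2+I=\jap{(1-\Delta+Q)v,v}$. We correct $I$ into an almost conserved quantity. Let $M=r^{-N}$, let $\Pi$ be the projection onto $|j|\le M$, and put $\cP^M(\f,v)=\cP(\f,\Pi v)$.

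Call a homogeneous polynomial $G(\f,\Pi v)$ of degree $k$, depending on $M$, \emph{moderate} if its $L^2$ gradient satisfies
\[
\|\nabla\partial_\f^\beta G\|_{H^1}\le(\log M)^{C_\beta}\|v\|_{H^1}^{k-1}\qquad\text{for all }\beta\text{ and all }M\ge3.
\]
For $n\le2$ one has $\|w\|_{L^\infty}\le C\sqrt{\log M}\,\|w\|_{H^1}+CM^{-1}\|w\|_{H^2}$. Applied to $w=\partial^\beta_\f\Psi\,\Pi v$, this shows that the homogeneous parts of $\cP^M$ are moderate. Poisson brackets of moderate polynomials with each other, or with $I$, are moderate.

Call a monomial \emph{resonant} if it is independent of $\f$ and has the same degree in $v$ and in $\bar v$. Such monomials commute with $I$. For the other monomials of degree at most $N+3$, the divisors are bounded below by \eqref{mel1} or \eqref{mel2}; here we use $N\epsilon\le\epsilon_*$. In the gauge covariant case all those that occur have $\ell\ne0$, so \eqref{mel1} suffices. By Lemma \ref{lem:hom}, applied to the vector fields, the homological equations have moderate solutions.

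The formal Birkhoff algorithm thus gives Lie transforms, with moderate generators of degrees $3,\dots,N+3$, that take $\mathcal H_2+\cP^M$ to $\mathcal H_2$ plus resonant terms, modulo terms of degree at least $N+4$. Apply the inverse transforms to $I$ and truncate at degree $N+3$. The result is $I+G$, where $G$ is a sum of moderate polynomials of degrees $3,\dots,N+3$. The bracket $\{I+G,\mathcal H_2+\cP^M\}$ has no terms of degree at most $N+3$. So it consists of the terms of higher degree of $\{G,\cP^M\}$, and for $\|v\|_{H^1}\le2r$,
\[
|\{I+G,\mathcal H_2+\cP^M\}|\le(\log M)^Cr^{N+4}.
\]

It remains to bound the truncation error. We use $\|v-\Pi v\|_{L^2}\le2r/M$ and $H^1\subset L^q$ for all $q<\infty$. The function $F=\{I,\cP\}$ has $\|\nabla F\|_{L^2}\le Cr^2$, so
\[
|\{I,\cP-\cP^M\}|=|F(v)-F(\Pi v)|\le Cr^3/M.
\]
Since $\nabla G=\Pi\nabla G$, we also have
\[
|\{G,\cP-\cP^M\}|\le C\|\nabla G\|_{H^1}\|\nabla\cP(v)-\nabla\cP(\Pi v)\|_{H^{-1}}\le(\log M)^Cr^4/M .
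\]
Hence, as long as $\|v\|_{H^1}\le2r$, the function $\mathcal E=\mathcal H+I+G$ satisfies
\[
|\dot{\mathcal E}|\le Cr^{N+3},\qquad\mathcal E=\jap{(1-\Delta+Q)v,v}+O(r^3|\log r|^C).
\]
For $|t|\le r^{-N}$ this gives $0.9\|v(t)\|_{H^1}^2\le1.1^3r^2+o(r^2)$, and we conclude by continuity. \qed

\paragraph{Proof of Theorem \ref{thm:tori}(i).}
Let $\xi\in\cO'_\e$, and use the chart of Lemma \ref{lem:chart}(ii). A term of degree $k$ in $y$ and $N$ in $(z,\bar z)$ is said to have type $(k,N)$ and weight $2k+N$. The terms of $R$ with $k+N\le3$ have the types
\[
(1,1),\quad(0,3),\quad(2,0),\quad(1,2),\quad(2,1),\quad(3,0),
\]
listed by increasing weight. We remove their harmonics with $\ell\ne0$, in this order.

At each step, \eqref{third} and Lemma \ref{lem:hom} provide a regular generator that satisfies \eqref{selection}; the loss $|\ell|^\tau$ only reduces the strip of analyticity. The generator vanishes to second order on the torus. Its time one flow is therefore defined near the torus and fixes it pointwise. By Lemma \ref{lem:hom} its vector field is $C^1$ along the flow of $H_2$, so the change of variables is legitimate for solutions that are merely continuous in $\fH^p$. Apart from the terms it removes, the step changes only terms of higher weight.

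By \eqref{selection}, a monomial with $\ell=0$ and $N\le3$ either has $N=0$ or is of the form $y^\beta|z_j|^2$. After six steps we therefore have
\begin{equation}\label{BNF}
H=H_2+Z(y)+\sum_j(c_j\cdot y)|z_j|^2+R_4 .
\end{equation}
Here $Z$ is a polynomial with terms of degrees $2$ and $3$, the $c_j\in\R^d$ are bounded, and $R_4$ is regular and vanishes to fourth order in $(y,z)$. Only $R_4$ can change $y$ and the $|z_j|$. So $\rho=|y|+\|z\|_p$ satisfies
\[
\rho(t)\le\rho(0)+C\Big|\int_0^t\rho^3\Big| .
\]
Since $\rho$ is comparable to $\dist_p(u,\cT_\xi)$, the claim follows. \qed

\section{Optimality of the time scale}

We prove Theorem \ref{thm:tori}(ii). Consider the resonant system
\begin{equation}\label{res}
\im\dot b_k=\sum b_{k_1}\bar b_{k_2}b_{k_3},
\end{equation}
where the sum is over $k_1-k_2+k_3=k$ and $|k_1|^2-|k_2|^2+|k_3|^2=|k|^2$. We use the following result of \cite{CKSTT}, in the form for $0<p<1$ used in \cite{Hani,GHHMP}. For every $K'$ there is a finite set $\Lambda\subset\Z^2\subset\Z^n$ that contains the fourth vertex of every rectangle with three vertices in it, and there is a solution of \eqref{res} supported in $\Lambda$ such that, for some $T>0$,
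\begin{equation}\label{growth}
\sum|k|^{2p}|b_k(T)|^2>K'^2\sum|k|^{2p}|b_k(0)|^2 .
\end{equation}
As in \cite{GHHMP,BGL}, we move $\Lambda$ to modes whose frequencies are almost unperturbed. We avoid computing the quartic normal form by comparing two limits.

\paragraph{Step 1: the modes.}
Replace $\Lambda$ by an integer dilate of $\Lambda+w$, with $w$ a small generic rational vector. This preserves \eqref{res} and \eqref{growth}, and it gives the following properties.
\begin{itemize}
\item[(G1)] For $k,k'\in\Lambda$ one has $k\cdot k'\ne0$, and $k'\cdot(k-k')\ne0$ if $k\ne k'$.
\item[(G2)] Let $k_1,k_2,k_3\in\Lambda$, $\sigma_i=\pm1$ and $\sum_1^4\sigma_ik_i=0$. Then $k_4\ne0$. If $\sum_1^4\sigma_i\ne0$, then $\sum_1^4\sigma_i|k_i|^2\ne0$.
\end{itemize}
Indeed, each condition excludes the zeros of a nonzero polynomial in $w$. For the last one the leading term is $\sigma_4(\sigma_1+\sigma_2+\sigma_3)(\sum_1^4\sigma_i)|w|^2$.

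For almost every skew-symmetric matrix $\mathsf A$, the rotation $\mathsf O=(1-\mathsf A)(1+\mathsf A)^{-1}$ satisfies $|\mathsf Ok\cdot m|\ge c_k|m|^{-n}$ for all nonzero $k,m\in\Z^n$. Fix such an $\mathsf A$. For large integers $L$, round $L\mathsf A$ to an integer skew-symmetric matrix $\mathsf A_L$, and put
\[
\lambda=\det(L+\mathsf A_L)\sim cL^n,\qquad\sfR=\lambda(L-\mathsf A_L)(L+\mathsf A_L)^{-1}.
\]
Then $\sfR$ is an integer matrix, $\sfR^T\sfR=\lambda^2$, and $\sfR/\lambda=\mathsf O+O(1/L)$. For fixed $k\ne0$ and large $\lambda$ it follows that
\begin{equation}\label{dioph}
|\sfR k\cdot m|\ge c\lambda|m|^{-n}\qquad\text{for }0<|m|\le(\log\lambda)^3 .
\end{equation}

\paragraph{Step 2: their frequencies.}
Let $j\in\sfR\Lambda$. By Lemma \ref{lem:modes} and \eqref{dioph}, $\sum_{\pi(\ell)\ne0}|\hat\sff_j(\ell)|=O(1/\lambda)$. So there is a bounded $\ell_j$, with $\pi(\ell_j)=0$ and $\ell_j\cdot\vec1=0$, such that $|\hat\sff_j(\ell_j)|\ge c$. For these finitely many $j$ we multiply $z_j$ by $e^{-\im\ell_j\cdot\f}$ and by a constant phase, and correct $y$ so that the change is symplectic. This preserves equivariance, Lemma \ref{lem:modes} and the form \eqref{BNF}, with bounds uniform in $\lambda$. We may thus assume that $\hat\sff_j(0)\ge c$. We claim that, with $W_0=\hat W(0)$,
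\begin{equation}\label{asym}
\mu_j=W_0+O(\lambda^{-2}),\qquad\|\widehat{\sff_j-1}\|_{\ell^1}+\|\hat\sfg_j\|_{\ell^1}\to0\quad\text{as }\lambda\to\infty .
\end{equation}

By conservation of mass and \eqref{third} with $N=0$, we have $\hat W(\ell)=0$ whenever $\pi(\ell)=0$ and $\ell\ne0$. Define $\phi$ by $\hat\phi(\ell)=-\hat W(\ell)/(2j\cdot\pi(\ell))$ if $\pi(\ell)\ne0$ and $|\ell|\le(\log\lambda)^2$, and $\hat\phi(\ell)=0$ otherwise. Then $\phi=O(1/\lambda)$ in $C^2$. Since $\partial_j$ is a derivation,
\[
(\cK_j-W_0)e^\phi=\cD\phi+O(\lambda^{-2}).
\]
The function $\cD\phi$ has only harmonics with $\pi(\ell)\ne0$, so $\jap{\sff_j,\cD\phi}=O(\lambda^{-2})$. Pairing with $\sff_j$ gives the first claim.

For $\pi(\ell)=0$, Lemma \ref{lem:modes} now gives $(\omega\cdot\ell)\hat\sff_j(\ell)=O(1/\lambda)$. Hence $\hat\sff_j(\ell)\to0$ for every $\ell\ne0$, and the second claim follows from Lemma \ref{lem:chart}(i).

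\paragraph{Step 3: small amplitude.}
Let $u_{a,\lambda}$ solve \eqref{NLS} with datum $q(0)+a\sum_kb_k(0)e^{\im\sfR k\cdot x}$, and put
\[
A_k(a,\lambda)=a^{-1}|\hat u_{a,\lambda}(T/a^2,\sfR k)|,\qquad k\in\Lambda .
\]
We show that there are numbers $\bar A_k(\lambda)$, independent of $a$, such that
\begin{equation}\label{limit1}
A_k(a,\lambda)-\bar A_k(\lambda)\to0\qquad\text{as }a\to0\text{ and }a\lambda\to\infty .
\end{equation}
We use the coordinates of \eqref{BNF} with $p=0$, and the variables
\[
s=a^2t,\qquad\psi=\f-\omega t,\qquad Y=y/a^2,\qquad\zeta_j=e^{\im\Omega_jt}z_j/a .
\]
The transformations leading to \eqref{BNF} change $\partial_{z_j}u$ and $\partial_{\bar z_j}u$ on the torus only by tangent vectors. So by \eqref{asym}, $\psi(0)=o(1)$, and $\zeta(0)$ is within $o(1)$ in $\ell^1$ of $b(0)$ placed on $\sfR\Lambda$. The linear part of $y_i$ is the symplectic product with $\partial_{\f_i}q$, which on our datum is $O(ae^{-c\lambda})$. Hence $Y(0)=Y_\lambda+o(1)$, where $Y_\lambda$ is a second order Taylor coefficient. It is bounded and independent of $a$.

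Up to $O(a)$, the equations for $(\psi,Y,\zeta)$ are given by the terms of weight $4$ in \eqref{BNF}. Their right sides are Lipschitz on bounded sets, uniformly in $a$ and $\lambda$. On sequences supported in $\sfR\Lambda$, the only terms of type $(0,4)$ that act have three indices $j_i=\sfR k_i$ with $k_i\in\Lambda$. By \eqref{selection} the fourth index is $\sfR k_4-\sigma_4\pi(\ell)$, with $k_4$ as in (G2). For each $\ell$ there is a bounded number of such terms, and their coefficients are $O(e^{-c|\ell|})$. For fixed $\ell$ the divisor is
\[
\lambda^2\sum_{i=1}^4\sigma_i|k_i|^2-2\,\sfR k_4\cdot\pi(\ell)+O(1).
\]
By (G2) and \eqref{dioph} its modulus tends to infinity, unless $\pi(\ell)=0$, $\sum\sigma_i=0$ and the $k_i$ form a rectangle, possibly degenerate. In that case $k_4\in\Lambda$, and by \eqref{asym} the divisor is $\omega\cdot\ell+O(\lambda^{-2})$. This stays away from $0$ if $\ell\ne0$, and it is $o(a^2)$ if $\ell=0$.

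Define the averaged system, on sequences supported in $\sfR\Lambda$, by keeping the terms of types $(2,0)$ and $(1,2)$ and the rectangles with $\ell=0$, and replacing the oscillating factors of the latter by $1$. This system does not depend on $a$, and it conserves $Y$ and $\sum|\zeta_j|^2$. So its solution with datum $(0,Y_\lambda,b(0))$ is bounded in $C^1([0,T])$, uniformly in $\lambda$.

Along this solution, the time integral of the difference of the two vector fields tends to $0$ uniformly on $[0,T]$. For each discarded term this follows by integration by parts, and the sum over $\ell$ is dominated by $\sum e^{-c|\ell|}$. By Gronwall's inequality the true solution exists up to $s=T$ and stays within $o(1)$ of the averaged one. By \eqref{asym}, we get \eqref{limit1} with $\bar A_k(\lambda)$ equal to the modulus of the averaged $\zeta_{\sfR k}(T)$.

\paragraph{Step 4: fixed amplitude.}
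Now fix $a$ and let $\lambda\to\infty$. This is weakly nonlinear geometric optics in the Wiener algebra, as in \cite{CDS}. Put
\[
\tilde q=e^{-2\im a^2t\sum|b_k|^2}q(\omega t),\qquad w=ae^{-\im W_0t}\sum_kb_k(a^2t)\,e^{\im\sfR k\cdot x-\im\lambda^2|k|^2t}.
\]
The sum $\tilde q+w$ solves \eqref{NLS} up to a residual, which consists of
\[
(2|\tilde q|^2-W_0)w,\qquad\tilde q^2\bar w,\qquad2\tilde q\Big(|w|^2-\int|w|^2\Big),\qquad\bar{\tilde q}w^2,
\]
and of the non-resonant part of $|w|^2w$. The residual is a series of terms $c(t)e^{\im(\sfR k''+m)\cdot x-\im\lambda^2Et}$, whose smooth coefficients are summable and independent of $\lambda$.

For each term, $\big||\sfR k''+m|^2-\lambda^2E\big|\to\infty$. For the first expression this follows from \eqref{dioph}. For the others $|k''|^2\ne E$, by (G1) or by non-resonance. So the Duhamel integral of the residual tends to $0$ in $\ell^1$, uniformly on $[0,T/a^2]$. By Gronwall's inequality $u_{a,\lambda}-\tilde q-w\to0$ in $\ell^1$ on this interval. Hence $A_k(a,\lambda)\to|b_k(T)|$ as $\lambda\to\infty$.

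\paragraph{Conclusion.}
Since $a$ can be taken arbitrarily small in Step 4, \eqref{limit1} forces $\bar A_k(\lambda)\to|b_k(T)|$. Therefore $A_k(a,\lambda)\to|b_k(T)|$ as $a\to0$ and $a\lambda\to\infty$.

Fix $C_0$ large, and for small $a$ choose $\lambda\in[C_0/a,2C_0/a]$. The Fourier coefficients of points of $\cT_\xi$ on $\sfR\Lambda$ are exponentially small. So
\begin{align*}
\dist_p(u(0),\cT_\xi)&\le2a\lambda^p\Big(\sum|k|^{2p}|b_k(0)|^2\Big)^{1/2},\\
\dist_p(u(T/a^2),\cT_\xi)&\ge\tfrac12a\lambda^p\Big(\sum|k|^{2p}|b_k(T)|^2\Big)^{1/2}.
\end{align*}
The solution remains smooth, because its $\ell^1$ norm is bounded. Given a small $\delta$, choose $a$ so that the right side of the first line lies in $[\delta/2,\delta]$. Then $a$ is comparable to $\delta^{1/(1-p)}$, and \eqref{growth} with $K'=8K$ gives the claim. \qed

\appendix
\section{Technical lemmas}

The first lemma is a form of the clustering lemma used by Bourgain \cite{Bou}.

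\begin{lemma}\label{lem:cluster}
Let $M\ge1$, and let $\Sigma\subset\{j\in\Z^n:||j|^2-k|\le M\}$ be connected by steps of length at most $M$. Then $E=\spn(\Sigma-\Sigma)$ has a basis of integer vectors of length at most $(2M)^C$, and $|\pr_Ej|\le(2M)^C$ for all $j\in\Sigma$. Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix $j_0\in\Sigma$. Suppose that a subspace $E'$ has a basis of vectors $m_i\in\Sigma-j_0$ of length at most $R$, where $R\ge2M$. From $\big|2j_0\cdot m_i+|m_i|^2\big|\le2M$ we get $|j_0\cdot m_i|\le R^2$. The Gram determinant of the basis is a positive integer, so Cramer's rule gives $|\pr_{E'}j_0|\le R^C$.

Every $j\in\Sigma\cap(j_0+E')$ satisfies $|\pr_{E'}j|^2\le|\pr_{E'}j_0|^2+2M$, and hence $|j-j_0|\le R^{C'}$. If $E'\ne E$, connectedness provides a point of $\Sigma$ outside $j_0+E'$ within distance $R^{C'}+M$ of $j_0$. We add its difference with $j_0$ to the basis. Starting from $E'=\{0\}$ and $R=2M$, we reach $E$ in at most $n$ steps.
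\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
(i) The operator $\mathsf G(\f)=d\Phi_\xi(\f,0,0)$ and its inverse are bounded for the norm of $\cW$ on a complex strip, uniformly in $\xi$. So the $\ell$-th Fourier coefficient of an entry of $\mathsf G$ joining the mode $j$ to the mode $j'$ is at most $Ce^{-c|\ell|}\varrho_j/\varrho_{j'}$. Since $\mathsf G^{-1}$ is the symplectic adjoint of $\mathsf G$, the same coefficient is also at most $Ce^{-c|\ell|}\varrho_{j'}/\varrho_j$. Hence it is at most $Ce^{-c|\ell|}$.

The identity $\|\sff_j\|^2-\|\sfg_j\|^2=1$ expresses that $\mathsf G$ is symplectic. For fixed $\ell$ the ratio $\varrho_j/\varrho_{j+\pi(\ell)}$ is bounded, so the functions $\xi\mapsto\hat\sff_j(\ell)$ are equicontinuous. Precompactness follows from the Arzel\`a--Ascoli theorem.

(ii) The $\ell$-th coefficient of $\mathsf G$ joins $j$ only to modes of the form $\pm j\pm\pi(\ell)$. By (i), $\mathsf G$, its transpose and its inverse are therefore bounded on $\fH^p$ and analytic in $\f$. Let $\Gamma(\f)$ be the restriction of $\mathsf G(\f)$ to the $(y,z)$ directions, and let $\zeta=(\eta,z)$ with $\eta\in\R^d$. Then
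\[
u=q(\f)+\Gamma(\f)\zeta
\]
defines equivariant tubular coordinates around $\cT_\xi$ in $\fH^p$.

We make them symplectic by a correction of the actions, as in \cite{BB}. Let $\varpi$ be the symplectic form, normalized so that $\Phi_\xi^*\varpi=dy\wedge d\f+\varpi_0$, where $\varpi_0$ is the form in the variable $z$. Since $\mathsf G$ is symplectic, the pull-back of $\frac12\varpi(u,du)$ equals, up to a closed form,
\[
\sum_iy_i\,d\f_i+\tfrac12\varpi_0(z,dz),\qquad\text{where}\quad y_i:=\eta_i+\tfrac12\varpi(\Gamma\zeta,\partial_{\f_i}\Gamma\,\zeta).
\]
So $(\f,y,z)$ are symplectic coordinates, and they agree with $\Phi_\xi$ to first order on the torus. By the implicit function theorem, $\eta$ is a regular function of them.

The linearized flows along the torus coincide in the two charts. Hence so do the Taylor polynomials of $H$ of degree two in $(y,z)$. Call this polynomial $H_2+R_2(\f,y,z)$. The term $R_2$ contains only the types $(2,0)$ and $(1,1)$, with coefficients in $\cW$ for the latter. Since $y$ is a polynomial of degree two in $\zeta$, and $H$ is one of degree four, we have, up to a constant,
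\[
H=H_2(y,z)+R_2(\f,\eta,z)+\int\Big(2\operatorname{Re}(\bar qw)|w|^2+\tfrac12|w|^4\Big)dx,\qquad w=\Gamma(\f)\zeta .
\]
The last two terms are regular, because $\fH^p$ is an algebra and $\eta$ is regular.
\end{proof}

\end{document}
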